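\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title[Gap principles and uniform bounds]{A gap principle for general endomorphisms, and uniform bounds for split maps}
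\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be an endomorphism of a complex quasiprojective variety, let $P$ be a nonpreperiodic point, and let $V$ be a subvariety containing no periodic subvariety of positive dimension. We show that $\Phi^n(P)\in V$ for only $O(\log^*M)$ integers $n\le M$, provided that no periodic point of $V$ has two zero multipliers. The proviso is not needed if the orbit projects to an infinite orbit of a rational function. For coordinatewise maps of $(\bP^1)^g$ we make this gap principle uniform in $P$ and $V$. For the same maps, we bound the exceptional set in the dynamical Mordell--Lang theorem by $O(D^{2g-2}\log D)$ when $V$ is defined in degree $D$, and by the optimal $O(D^2)$ when $g=2$.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Faltings and Vojta, a subvariety of a complex semiabelian variety meets a finitely generated subgroup in finitely many cosets. Ghioca and Tucker \cite{GT} conjectured that orbits behave in the same way. Throughout, $\Phi$ is an endomorphism of a quasiprojective variety $X$ over $\C$, $V\subset X$ is a closed subvariety, $P\in X(\C)$, and
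$$\cS=\{n\ge0:\Phi^n(P)\in V\}.$$

\begin{conjecture}\label{conj}
The set $\cS$ is the union of a finite set and finitely many arithmetic progressions.
\end{conjecture}

We need some terminology to state our results.

\begin{definition}
A subvariety $Z$ is \emph{periodic} if $\Phi^N(Z)\subseteq Z$ for some $N\ge1$. The \emph{multipliers} of a point $z$ of period $N$ are the eigenvalues of $d\Phi^N$ on the Zariski tangent space at $z$. We call $z$ \emph{degenerate} if $0$ is a multiplier of algebraic multiplicity at least $2$.

A set $S\subset\N$ has \emph{exponential gaps} if there are $N\ge1$ and $C>1$ such that $n-m>C^m$ for all sufficiently large $n>m$ in $S$ with $n\equiv m\pmod N$.
\end{definition}

A set with exponential gaps has $O(\log^*M)$ elements up to $M$, where $\log^*M$ is the number of times one must apply $\log$ to $M$ to reach a number at most $1$.

Call $\Phi$ \emph{split} if $X=(\bP^1)^g$ and $\Phi=(f_1,\dots,f_g)$ acts coordinatewise by nonconstant rational functions. For split $\Phi$ and nonpreperiodic $P$, Benedetto, Ghioca, Kurlberg and Tucker \cite[Theorem~1.4]{BGKT} proved that $\cS$ has exponential gaps unless $V$ contains a positive-dimensional periodic subvariety meeting the orbit. Our first result is a gap principle for maps that need not be split.

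\begin{theorem}\label{thm:gap}
Suppose that $P$ is not preperiodic and that $V$ contains no periodic subvariety of positive dimension. Assume one of the following:
\begin{itemize}
\item[(a)] $V$ contains no degenerate periodic point;
\item[(b)] $\Phi$ is finite, and $V$ contains only finitely many degenerate periodic points;
\item[(c)] there are a morphism $\pi:X\to\bP^1$ and $f\in\C(z)$ such that $\pi\circ\Phi=f\circ\pi$ and $\pi(P)$ is not preperiodic under $f$.
\end{itemize}
Then $\cS$ has exponential gaps. In particular, $|\cS\cap[0,M]|=O(\log^*M)$.
\end{theorem}

\begin{remark}
Case (c) covers split maps, and shows that a single autonomous coordinate with infinite orbit is enough. It also covers every triangular polynomial map $(F_1(z_1),F_2(z_1,z_2),\dots,F_g(z_1,\dots,z_g))$ of $\bA^g$: restrict an iterate to the fibre on which the leading preperiodic coordinates are fixed, and project to the next coordinate.
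\end{remark}

For split maps, Y.~Zhang \cite{Zhang} has recently proved Conjecture~\ref{conj}; a special case was obtained earlier by Xie, Yang and Zheng \cite{XYZ}. Zhang's proof uses a prime that depends on $P$, and it is natural to ask how the exceptional finite set depends on $P$ and $V$. Say that $V\subset(\bP^1)^g$ is \emph{defined in degree $D$} if it is cut out by equations, with arbitrary complex coefficients, of degree at most $D$ in each coordinate.

\begin{theorem}\label{thm:uniform}
Let $\Phi$ be a split map defined over a finitely generated field $K\subset\C$. There are $N=N(\Phi,K)$ and $B=B(\Phi,K,D)$ with the following property. For every $P\in(\bP^1)^g(K)$ and every $V$ defined in degree $D$, the set $\cS$ is a union of infinite progressions of difference $N$ and a set having at most $B\log^*M$ elements in each interval of length $M\ge2$.
\end{theorem}

\begin{theorem}\label{thm:degree}
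Let $\Phi$ be split, with $g\ge2$, and let $P\in(\bP^1)^g(\C)$. There are $N$ and $C$, depending only on $\Phi$ and $P$, such that for every $V$ defined in degree $D\ge2$, the set $\cS$ is a union of infinite progressions of difference $N$ and a finite set $\cS_0$ satisfying
\begin{itemize}
\item[(i)] $|\cS_0|\le CD^{2g-2}\log D$;
\item[(ii)] $|\cS_0|\le CD^2$ if $g=2$.
\end{itemize}
Moreover, if no $f_i$ has a periodic critical point and $K$ is as in Theorem~\ref{thm:uniform}, then
\begin{itemize}
\item[(iii)] $|\cS_0|\le CD^{2g}\log D$ for all $P\in(\bP^1)^g(K)$, with $N$ and $C$ depending only on $\Phi$ and $K$.
\end{itemize}
\end{theorem}

Any $(D+1)^g-1$ points lie on a hypersurface defined in degree $D$. If the orbit is Zariski dense, no hypersurface contains its points along an infinite progression. So (ii) is optimal, and in general the best exponent lies between $g$ and $2g-2$.

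The closest predecessor of Theorem~\ref{thm:gap} is due to Huang \cite{Huang}. He proved a gap principle for quasi-finite maps over number fields, under the extra assumption that $V$ has only finitely many periodic points. In Theorem~\ref{thm:gap} only the degenerate ones matter, and in case (c) none do. For \'etale maps, Conjecture~\ref{conj} is a theorem of Bell, Ghioca and Tucker \cite{BGT}. Bell, Ghioca and Satriano \cite{BGS} showed that the number of returns is then bounded as $V$ runs through the fibres of a morphism, provided it is always finite. Their argument gives no rate of growth in the degree. Theorem~\ref{thm:degree} is a discrete analogue of the zero estimates for trajectories of vector fields in \cite{Bin,BS}, although our proof uses no heights.

We fall short of the expected statements in three ways. We do not obtain the exponent $g$ in Theorem~\ref{thm:degree} for $g\ge3$. We do not remove the factor $\log^*M$ from Theorems~\ref{thm:gap} and~\ref{thm:uniform}. Finally, we cannot treat all degenerate points. That case is likely to be hard: any rational self-map of $\bP^m$ lifts to a homogeneous endomorphism of $\bA^{m+1}$ with a degenerate fixed point at the origin.

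All the proofs are $p$-adic. In Theorem~\ref{thm:gap}, the orbit approaches an invariant analytic arc. The difficulty arises when this arc is a point of $V$, and we then sort the germs at that point by their rate of decay along the orbit. In Theorem~\ref{thm:degree}, the orbit lies on an analytic arc, and we consider the whole family of nearby arcs. Among those on which a polynomial $H$ has many zeros, we select the ones on which $H$ is largest. The size of $H$ there grows quickly with the radius of the arc. We show that it also stays close to one of finitely many algebraic quantities, whose growth is limited by their degree.

Section~\ref{sec:background} supplies the primes and the arcs, and Section~\ref{sec:growth} contains two growth lemmas. Theorems~\ref{thm:gap} and~\ref{thm:uniform} are proved in Sections~\ref{sec:gap} and~\ref{sec:uniform}. Section~\ref{sec:zero} establishes the zero estimate, from which Section~\ref{sec:degree} deduces Theorem~\ref{thm:degree}(i) and (iii). Part (ii) is proved in Section~\ref{sec:curves}.

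\section{Background on $p$-adic dynamics}\label{sec:background}

Any finite collection of complex varieties, morphisms, points and numbers spreads out over a finitely generated ring $A\subset\C$. After localizing, $A$ is smooth over $\Z[1/2]$. Let $\fm$ be a maximal ideal, with residue field $k$ of characteristic $p$, and let $W$ be the ring of Witt vectors of $k$. The completion of $A$ at $\fm$ is $W[[T_1,\dots,T_s]]$. Since $A$ is countable, Baire's theorem gives a point of $(pW)^s$ at which no nonzero element of $A$ vanishes. We obtain an embedding $A\to W$ lifting $A\to k$, and it extends to an isomorphism $\C\cong\Cp$. We call this a \emph{$p$-adic model} of the data. Bars denote reduction, and $|p|=1/p$.

We use the Chebotarev theorem in the following form \cite{Serre}. Let $T\to\Spec A$ be finite \'etale, and suppose that some element of the absolute Galois group of $\Frac A$ fixes no point of the geometric generic fibre. Then the maximal ideals $\fm$ with $T(A/\fm)=\emptyset$ are Zariski dense.

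The method for part (1) below comes from \cite{BGHKST}; see also \cite{Huang}. Part (2), and the use of inertia in its proof, are due to Zhang \cite{Zhang} over number fields. We include a proof over $\C$.

\begin{proposition}\label{prop:prime}
Let $\Psi$ be a finite endomorphism of a variety $Y$, let $\cC$ be a finite union of periodic cycles, and let $Q_1,\dots,Q_s$ be nonpreperiodic points.
\begin{enumerate}
\item There is a $p$-adic model of these data, and of any further finite set of data, in which the orbits of the $\bar Q_i$ avoid $\bar\cC$.
\item Suppose that $Y$ is a disjoint union of projective lines, each mapped to itself, and that $\cC$ is the union of the cycles containing a critical point. Then we may also arrange that every periodic critical point of $\bar\Psi$ lies in $\bar\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ consist of $\Psi^{-1}(\cC)\smallsetminus\cC$ and, in case (2), the nonperiodic critical points. Choose $A$ so that $\Psi$ is finite over $A$ and the points of $B\cup\cC$ are disjoint sections. We first find $j$ and a Galois automorphism $\sigma$ fixing no point of $\Psi^{-j}(B)$.

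Take an auxiliary $q$-adic model, with fraction field $E=W[1/q]$. In case (1), no $\bar b$ with $b\in B$ is periodic. A lift $\sigma$ of Frobenius then works for $j=|Y(k)|$: a fixed point of $\sigma$ in $\Psi^{-j}(B)$ is integral and reduces into $Y(k)$, while $\bar\Psi^j(Y(k))$ consists of periodic points.

In case (2), take $q$ larger than the degree of $\Psi$ on each line. If $\bar b$ is periodic, of period $\ell$, then $b$ is critical. Hence $\Psi^\ell$ contracts by a factor $1/q$ the points of the residue disc of $b$ that are unramified over $E$. It has a fixed point among them, different from $b$. We can therefore choose a common multiple $j_0$ of these periods such that, for each such $b$, no point of $\Psi^{-j_0}(b)$ in the residue disc of $b$ is unramified.

The field $E'=E(\Psi^{-j_0}(B))$ has degree prime to $q$ over $E$, so its inertia group has a generator $\tau$. Extend $\tau$ to an automorphism $\sigma$ of $\overline E$ inducing the Frobenius of the residue field $k'$ of $E'$. Let $j=j_0+|Y(k')|$, and suppose that $\sigma z=z$ and $\Psi^j(z)=b\in B$. Then $z'=\Psi^{j-j_0}(z)$ has periodic reduction. So $\bar b$ is periodic and $\bar z'=\bar b$. But $z'$ is fixed by $\tau$, hence unramified, a contradiction.

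Now localize $A$ so that the following hold: $\Psi^{-j}(B)_{\rm red}$ is finite \'etale; in every fibre, $\bar B\cup\bar\cC$ contains $\bar\Psi^{-1}(\bar\cC)$ and, in case (2), the critical points; and $\Psi^n(Q_i)$ is disjoint from $\cC$ for $n\le j$. By Chebotarev there is a model in which $\bar\Psi^j(Y(k))$ misses $\bar B$. No point of $\bar B$ is then periodic. The orbit of $\bar Q_i$ cannot enter $\bar\cC$, because it would have to pass through $\bar B$ at a time $n\ge j$.
\end{proof}

Part (1) of the next lemma is the approximate interpolation of \cite[Section~11.11]{book}. Part (2) follows Poonen \cite{Poonen}. We write $W\langle x\rangle$ for the series over $W$ converging on the closed unit polydisc.

\begin{lemma}\label{lem:arc}
Let $F\in W[[x_1,\dots,x_m]]^m$ with $F(0)\in pW^m$, and put $G(x)=F(px)/p$.
\begin{enumerate}
\item There is $N\ge1$ such that for each $y\in W^m$ there is $\gamma\in W\langle t\rangle^m$ with $|G^{Nn}(y)-\gamma(n)|\le p^{-n}$ for all $n\ge0$.
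\item Suppose that $\det F'(0)\in W^\times$, and let $R\ge1$. For sufficiently divisible $N$ there is $U\in W\langle t,y\rangle^m$, converging on $|t|\le R$, $|y|\le1$, and satisfying there
$$U(0,y)=y,\qquad U(t+1,y)=G^N(U(t,y)),\qquad |U(t,y)-y|<1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\bar G$ is affine, so some $\bar G^N$ is idempotent. Let $T$ be composition with $G^N$, acting on $W\langle x\rangle$. Since $T^2\equiv T\pmod p$, Hensel's lemma gives an idempotent operator $e\equiv T\pmod p$ commuting with $T$. Then
$$T^n=\sum_{j\ge0}\binom nj e(T-1)^j+(1-e)T^n,$$
and both $e(T-1)$ and $(1-e)T$ are divisible by $p$. Applying this to the coordinates gives (1). In case (2), $T\equiv1\pmod p$. Replacing $N$ by $p^{c-1}N$ gives $T\equiv1\pmod{p^c}$, and for large $c$ we may take $U=\sum_j\binom tj(T-1)^jy$.
\end{proof}

Recall that the number of zeros of a nonzero series on a closed disc is the largest index at which its Gauss norm is attained.

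\begin{lemma}\label{lem:bounded}
Let $h(t,y)$ converge on a closed polydisc over $\Cp$ with radii in $p^\Q$. The number of zeros of the nonzero series among the $h(\cdot,y)$ is bounded independently of $y$.
\end{lemma}

\begin{proof}
Scale to the unit polydisc and write $h=\sum a_j(y)t^j$. The ideal of the $a_j$ is closed and is generated by some $a_0,\dots,a_m$. By the open mapping theorem, $a_j=\sum_{i\le m}b_{ji}a_i$ with $\|b_{ji}\|\to0$. So for all large $j$, independently of $y$, we have $|a_j(y)|<\max_{i\le m}|a_i(y)|$ unless $h(\cdot,y)=0$.
\end{proof}

\section{Two growth lemmas}\label{sec:growth}

The first lemma is the mechanism behind \cite[Lemma~3.1]{BGKT}.

\begin{lemma}\label{lem:growth}
Let $h$ converge on the closed unit disc, with Gauss norm $1$ and at most $Z$ zeros, where $Z\ge1$.
\begin{enumerate}
\item For any $B>0$, the set $\{n\ge0:|h(n)|\le Bp^{-n}\}$ has exponential gaps.
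\item For any $a\in\Z$, the set $\{n\in\Z:|h(n)|\le p^{-|n-a|_\infty}\}$ has $O_Z(\log^*M)$ elements in each interval of length $M\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weierstrass preparation, $|h(n)|\le p^{-u}$ with $u>0$ forces $n$ to lie within $p^{-u/Z}$ of a zero. In (1), large elements $n>m$ that are congruent modulo a suitable power of $p$ lie near the same zero, so $n-m\gg p^{m/Z}$. In (2), consider the elements on one side of $a$ that are attached to one zero. Their distances $u_1<u_2<\cdots$ from $a$ satisfy $u_{i+1}-u_i\ge p^{u_i/Z}$. In an interval of length $M$, all but one of them have $u_i\le Z\log_pM$, and there are $O_Z(\log^*M)$ such $i$.
\end{proof}

The second lemma is a version with parameters. Its first step is a Noetherian argument familiar from \cite{DvdD}.

\begin{lemma}\label{lem:family}
Let $G\in W\langle t,\lambda\rangle[[z_1,\dots,z_m]]$, where $\lambda$ is a tuple of variables, and let $e_1,\dots,e_m\ge2$ be integers. There is $B$ such that, for all $\lambda$ in the closed unit polydisc over $\Cp$ and all positive integers $v_1,\dots,v_m$, the set
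$$\{n\ge0:G(n,\lambda,p^{v_1e_1^n},\dots,p^{v_me_m^n})=0\}$$
either equals $\N$ or has at most $B\log^*M$ elements in each interval of length $M\ge2$.
\end{lemma}

\begin{proof}
We use induction on $m$. Write $G=\sum_\alpha g_\alpha z^\alpha$ and $g_\alpha=\sum_jg_{j\alpha}(\lambda)t^j$. The ideal of $W\langle\lambda\rangle[z]$ generated by all $g_{j\alpha}z^\alpha$ is generated by those with $\alpha$ in some finite set $\Gamma$.

Fix $\lambda$, and let $\|g_\alpha\|$ be the Gauss norm in $t$. For each $\alpha\notin\Gamma$ with $g_\alpha\neq0$ there is then $\beta\in\Gamma$ with $\beta\le\alpha$ coordinatewise and $\|g_\alpha\|\le\|g_\beta\|$. We may assume that some $g_\beta$ with $\beta\in\Gamma$ is nonzero, since otherwise the set is $\N$. Put $s(n)=(v_ie_i^n)_i$, and call $\|g_\alpha\|p^{-\alpha\cdot s(n)}$ the size of $\alpha$. An index outside $\Gamma$ has size at most $p^{-n}$ times the largest size in $\Gamma$.

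{\bf Case 1.} No function $(\beta-\beta')\cdot s(n)$ with $\beta\ne\beta'$ in $\Gamma$ vanishes identically. This includes the case $m=0$. Each such function is a real exponential sum with at most $m$ terms, so it has fewer than $m$ critical points. Hence $\N$ splits into boundedly many intervals $[a,b]$, with $b\le\infty$, on which the logarithm of each ratio of nonzero sizes in $\Gamma$ is strictly monotone and of constant sign. Taken to base $p$, these logarithms change by integers. So on $[a,b]$ a single $\beta$ exceeds all the others in size by a factor at least $p^{\min(n-a,b-n)}$. At a zero of $G$ we get
$$|g_\beta(n)|\le\|g_\beta\|\,p^{-\min(n-a,b-n)}.$$
Lemmas~\ref{lem:bounded} and~\ref{lem:growth}(2) give the bound.

{\bf Case 2.} Some such function vanishes identically. Then for some $e$, the vector $v'=(v_i)_{e_i=e}$, with $m'$ entries say, lies on one of finitely many rational hyperplanes determined by $\Gamma$. The nonnegative part of such a hyperplane is a finite union of unimodular cones. Thus $v'=\sum_jw_j\mu_j$, where the $w_j$ are positive integers, the $\mu_j\in\N^{m'}$ come from a fixed finite list, and there are fewer than $m'$ terms. For $e_i=e$, substitute $z_i=\prod_j\zeta_j^{\mu_{ji}}$. This monomial is nonconstant because $v_i>0$. We obtain one of finitely many series in fewer variables, to be evaluated at $\zeta_j=p^{w_je^n}$, and the induction hypothesis applies.
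\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

\begin{proof}
The set $\cS$ has exponential gaps if, for some $L$ and $N$, each set $\{n:\ell+nN\in\cS\}$ with $L\le\ell<L+N$ does. So we may repeatedly replace $\Phi$ by an iterate and $P$ by the corresponding points of its orbit. Write $x_n=\Phi^n(P)$.

{\bf Step (i).} We construct a limit arc. In case (a), take any $p$-adic model. In case (b), use Proposition~\ref{prop:prime}(1) to make the reduced orbit avoid the degenerate periodic points of $V$. In case (c), use Proposition~\ref{prop:prime}(2) to make the reduced orbit of $\pi(P)$ end in a cycle with no critical point.

We may assume that $\bar P$ is fixed. Embed an affine neighbourhood of $\bar P$ in $\bA^m_W$, with $P$ at the origin, and let polynomials $H_1,\dots,H_s$ define $V$ there. On the residue class of $P$, the map $\Phi$ is the restriction of some $F\in W[[x]]^m$. After passing to an iterate, Lemma~\ref{lem:arc}(1) gives an analytic arc $\gamma$ with $|x_n-\gamma(n)|\le p^{-n}$. For $t\in\Z_p$, the point $\gamma(t)$ is the limit of $x_n$ as $n\to\infty$ with $n\to t$ in $\Z_p$. Hence $\gamma(t)\in X$ and $\gamma(t+1)=\Phi(\gamma(t))$.

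For $n\in\cS$ we have $H_i(\gamma(n))=O(p^{-n})$. If some $H_i\circ\gamma$ is nonzero, Lemma~\ref{lem:growth}(1) finishes the proof. Otherwise the Zariski closure of $\gamma(\Z_p)$ is an irreducible periodic subvariety of $V$. It is therefore a fixed point $z$, and
\begin{equation}\label{eq:converge}
0<|x_n-z|\le p^{-n}.
\end{equation}
This is impossible in case (c). There $f$ is an isometry of the residue disc of $\pi(P)$, so the distance from $\pi(x_n)$ to $\pi(x_{n+1})$ is a nonzero constant. In cases (a) and (b), $z$ is not degenerate.

{\bf Step (ii).} Let $(\cO,\fm)$ be the local ring of $X_{\Cp}$ at $z$. Call $h\in\cO$ \emph{flat} if $h(x_n)=O(\epsilon^n)$ for every $\epsilon>0$. We show that $\cS$ has exponential gaps if some $H_i$ is not flat.

The multipliers of $z$ are algebraic over $\Q_p$. We first pass to an iterate so that every nonzero multiplier has the form $p^a\omega$ with $a\in\Z$ and $|\omega-1|\le1/p$. Suppose that $u_n=H_i(x_n)$ is not $O(p^{-jn})$, where $j\ge1$. Let $\chi$ be the characteristic polynomial of $\Phi^*$ on $\cO/\fm^{j+1}$; its roots are products of multipliers. If $S$ denotes the shift of sequences, then \eqref{eq:converge} gives $\chi(S)u=O(p^{-(j+1)n})$.

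Put $\epsilon=p^{-j-1/2}$. For each root $\lambda$, the operator $S-\lambda$ is surjective on the sequences that are $O(\epsilon^n)$. Indeed, one uses a geometric series if $|\lambda|>\epsilon$, and solves the recurrence forwards if $|\lambda|<\epsilon$. Hence
$$u_n=\sum_{\lambda\ne0}P_\lambda(n)\lambda^n+O(\epsilon^n)$$
with polynomials $P_\lambda$. Let $a$ be the least valuation of a root with $P_\lambda\ne0$. By the choice of $j$, such a root exists and $a<j$. Then $u_n/p^{an}=h(n)+O(p^{-n})$, where
$$h(t)=\sum_{|\lambda|=|p^a|}P_\lambda(t)\exp\big(t\log(\lambda/p^a)\big).$$
This is a nonzero series converging on the closed unit disc, so Lemma~\ref{lem:growth}(1) applies.

{\bf Step (iii).} We may now assume that every $H_i$ is flat. The flat germs form a proper radical ideal $I$, and $h\in I$ if and only if $\Phi^*h\in I$. So $\Phi$ acts dominantly on $\Spec(\cO/I)$ and permutes its components. Their closures are periodic subvarieties of $V$. Thus $I=\fm$.

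Since $z$ is not degenerate, $\fm$ is generated by a tuple $\eta$ and at most one further element $\xi$, where $\Phi^*\xi\in\fm^2$ and $\Phi^*\eta\equiv A\eta\pmod{\fm^2}$ for an invertible matrix $A$. Write $\xi_n,\eta_n$ for their values at $x_n$, and let $r_n=\max(|\xi_n|,|\eta_n|)$. This is positive for large $n$. Fix $c>0$ with $|Aw|\ge c|w|$ for all $w$.

Suppose that $|\eta_n|\ge r_n^{3/2}$ for some large $n$. Then $|\eta_{n+1}|\ge c|\eta_n|>|\xi_{n+1}|$, so the same supposition holds at $n+1$. By induction $\eta_n$ decays at most exponentially, which contradicts flatness. Therefore $\xi$ is present, and for large $n$,
\begin{equation}\label{eq:super}
r_n=|\xi_n|,\qquad r_{n+1}=O(r_n^{3/2}).
\end{equation}

{\bf Step (iv).} Fix $j\ge2$. Let the tuple $w$ in $\fm$ lift a basis of the largest subspace of $\fm/\fm^j$ on which $\Phi^*$ is invertible. Its values satisfy $w_{n+1}=A'w_n+O(r_n^j)$ with $A'$ invertible. By flatness, $A'^{-i}w_{n+i}\to0$ as $i\to\infty$. Solving the recurrence backwards and using \eqref{eq:super}, we get $w_n=O(r_n^j)$.

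The elements $\xi$ and $w$ generate $\fm$. So for each $h\in\cO$ there is a polynomial $Q$ of degree less than $j$ with
$$h(x_n)=Q(\xi_n)+O(r_n^j).$$
Let $J$ be the ideal of germs that are $O(r_n^j)$ for every $j$. We have shown that each $h\notin J$ satisfies $|h(x_n)|\asymp r_n^i$ for some $i\ge0$. Hence $J$ is prime. Also $\xi\notin J$ and $\Phi^*J\subseteq J$, so $J$ defines a periodic subvariety of positive dimension. It cannot lie in $V$, so some $H_i$ is not in $J$. Then $H_i(x_n)\ne0$ for all large $n$, and $\cS$ is finite.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

\begin{proof}
Apply Proposition~\ref{prop:prime}(2) to the disjoint union of the $f_i$, with no points $Q_i$, and include generators of $K$ among the data. At each point of $\cC$, the first return map is $cz^e+\cdots$ in a local coordinate, with $e\ge2$ and $c\neq0$. Include also these coordinates, the numbers $1/c$ and $1/e$, and an $(e-1)$-st root of $c$.

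After scaling, such a return map is $F\in z^e(1+zW[[z]])$. Since $p\nmid e$, the B\"ottcher coordinate $\lim(F^n)^{1/e^n}$ lies in $z+z^2W[[z]]$. Its inverse $\phi$ conjugates $z^e$ to $F$ on the whole residue disc.

Choose $N$ divisible by all periods in $\cC$ and in $\bP^1(k)$. Take it so divisible that Lemma~\ref{lem:arc}(2) applies to $f_i^N$ on every residue disc of a noncritical cycle in $\bP^1(k)$. We also require that the local degrees $e$ of $f_i^N$ on $\cC$ satisfy $e\equiv1\pmod p$ and $e^2\equiv e\pmod{|k^\times|}$. Let $L=|\bP^1(k)|+N$, and fix $\ell$ with $L\le\ell<L+N$.

For $P\in(\bP^1)^g(K)$, each coordinate of $\Phi^{\ell+nN}(P)$ stays in one periodic residue disc as $n$ varies. If the residue cycle is not critical, the coordinate is $U(n,y)$ for some $y\in W$. Otherwise the disc contains a point of $\cC$, and the coordinate is $\phi(\mu^{e^n})$, where $\mu\in pW$ is an $e$-th power. Write $\mu=p^v\omega$ with $v\ge1$ and $\omega\in W^\times\cup\{0\}$. The Teichm\"uller part of $\omega$ is fixed by the $e$-th power map, so
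$$\mu^{e^n}=p^{ve^n}\,\omega\exp\big((e^n-1)p\nu\big)\qquad\text{for some }\nu\in W.$$
The factor after $p^{ve^n}$ is the value at $t=n$ of a series in $W\langle t,\omega,\nu\rangle$.

Let $H$ be an equation of $V$, written in these local coordinates and scaled to have integral coefficients. Then $H(\Phi^{\ell+nN}(P))$ has the form treated in Lemma~\ref{lem:family}, where $\lambda$ consists of the coefficients of $H$ and the parameters $y,\omega,\nu$. The series $G$ depends only on $D$ and the residue discs, so it ranges over a finite set. Either every equation of $V$ vanishes for all $n$, or one of them gives the required bound in the class of $\ell$. The integers below $L$ are absorbed in $B$.
\end{proof}

\section{A zero estimate}\label{sec:zero}

Fix $r\ge1$, and put $d=r+1$. For $\rho\in\Q$, let $\cA_\rho$ be the ring of series over $\Cp$ converging on $|t|\le p^\rho$. Write $\|h\|_\rho$ for the Gauss norm and $Z(h,\rho)$ for the number of zeros on this disc. Away from its corners, the convex function $\log_p\|h\|_\rho$ has slope $Z(h,\rho)$. Let $\sigma$ be the substitution $t\mapsto t+1$.

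Let $c_0$ be the absolute value of the Vandermonde determinant of $0,\dots,d-1$. Fix an integer $\rho_0\ge1$ such that
\begin{equation}\label{eq:rho}
\max_{j\ge d}j^{d-1}p^{-j\rho}<c_0p^{-(d-1)\rho}\qquad\text{for }\rho\ge\rho_0.
\end{equation}

\begin{proposition}\label{prop:zero}
Let $a(t)$ and $x_1(t,y),\dots,x_r(t,y)$ converge for $|t|\le p^{\rho_0+1}$ and $y$ in the closed unit polydisc of $\Cp^r$. Assume that $a$ is nonconstant, that $|x_i|\le1$ and $x_i(0,y)=y_i$, and that $\sigma$ maps the field $\Cp(a,x_1,\dots,x_r)$ into itself. Then there is $C$ such that, for every $y$ and every polynomial $H$ of degree at most $D$ in each variable, where $D\ge2$, the series
$$h_y(t)=H(a(t),x_1(t,y),\dots,x_r(t,y))$$
is either zero or satisfies $Z(h_y,\rho_0)\le CD^{2r}\log D$.
\end{proposition}

We need three lemmas. Inequality \eqref{eq:DR} in the first is a vector form of an estimate of Dwork and Robba \cite{DR}.

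\begin{lemma}\label{lem:minor}
Let $\rho_0\le\rho\le\rho_0+1$. Suppose that $e_1,\dots,e_d\in\cA_\rho^{\,d}$ have norm $1$, and that their reductions are linearly independent vectors of polynomials of degree at most $Z$, where $Z\ge2$. Then the $d^2\times d$ matrix with columns $(e_i,\sigma e_i,\dots,\sigma^{d-1}e_i)$ has a $d\times d$ minor of norm at least $Z^{-c}$, where $c=c(p,d)$.
\end{lemma}

\begin{proof}
Let $L=\Frac\cA_\rho$, choose $\varpi\in\Cp$ with $|\varpi|=p^\rho$, and put $\hat f=f(t+\varpi s)\in L[[s]]$ for $f\in L$. All coefficients of $\hat f$ have absolute value at most $|f|$. We claim that for any $d,m\ge1$, any $e_i\in L^m$ and any $c_i\in L$, the series $v=\sum_{i=1}^d c_i\hat e_i=\sum v_js^j$ satisfies
\begin{equation}\label{eq:DR}
|v_j|\le j^{d-1}\mu\quad(j\ge1),\qquad\text{where }\mu=\max_{i<d}|v_i|.
\end{equation}
This is clear for $d=1$. For $d>1$ we may assume $e_1\ne0$. Let $f$ be a largest coordinate of $e_1$, and let $\phi$ be the corresponding coordinate of $v$ divided by $\hat f$. The vector $(v-\phi\hat e_1,\ \hat f\,d\phi/ds)$ is a combination of the same kind with $d-1$ terms, and its first $d-1$ coefficients are at most $\mu$. By induction its $j$-th coefficient is at most $\max(1,j)^{d-2}\mu$. Dividing the last coordinate by $\hat f$ and integrating gives $|\phi_j|\le j^{d-1}\mu/|f|$ for $j\ge1$. This proves \eqref{eq:DR}.

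Now take the given $e_i$, and let $\max|c_i|=1$. The reduction of $v$ is nonzero of degree at most $Z$, so $\mu\ge Z^{1-d}$. Evaluate at $s=j/\varpi$ for $0\le j<d$. By Vandermonde, the terms of degree less than $d$ contribute at least $c_0p^{-(d-1)\rho}\mu$ for some $j$. By \eqref{eq:rho} and \eqref{eq:DR}, the other terms contribute less. Thus
$$\max_{j<d}\Big|\sum_ic_i\sigma^je_i\Big|\ge c_0p^{-(d-1)\rho}Z^{1-d}.$$
This bounds every elementary divisor of the matrix from below, and the lemma follows.
\end{proof}

The next lemma says that a polynomial cannot be very small on a set containing well-shaped simplices at every scale. Put $c_1=2(4d+3)(2d+1)$.

\begin{lemma}\label{lem:simplex}
Let $L$ be a valued extension of $\Cp$, let $\Theta$ be a nonempty subset of the closed unit polydisc of $L^d$, and let $\ell,E$ be positive integers. Suppose that for each $\theta_0\in\Theta$ and each integer $1\le s\le c_1\ell E$ there are $\theta_1,\dots,\theta_d\in\Theta$ such that the matrix with columns $\theta_i-\theta_0$ has norm at most $p^{-s}$ and has an inverse of norm at most $p^{s+\ell}$. Then every $Q\in L[\theta]$ of degree at most $E$ satisfies
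$$\sup_\Theta|Q|\ge p^{-c_1\ell E}\|Q\|.$$
\end{lemma}

\begin{proof}
Assume $Q\ne0$. Let $Q_\alpha(\theta)$ be its Taylor coefficients at $\theta$, and set
$$q(s)=\log_p\sup_{\theta\in\Theta}\max_\alpha|Q_\alpha(\theta)|p^{-s|\alpha|}.$$
This function is convex and piecewise linear. Write $-\kappa(s)$ for its right derivative, so that $\kappa(s)\in\{0,\dots,E\}$. We have $q(0)=\log_p\|Q\|$ and $q(\infty)=\log_p\sup_\Theta|Q|$.

Let $b=(4d+3)\ell$. For a simplex as in the statement, consider $F(z)=Q(\theta_0+\sum z_i(\theta_i-\theta_0))$. Scale $F$ to have norm $1$, and let $m$ be the degree of its reduction. Expanding the unscaled $F$ on the polydisc of radius $p^b$ gives
$$q(s-b)\ge\log_p\|F\|+mb.$$
Write the reduction as a form of degree $m$ in the $d+1$ barycentric coordinates of the standard simplex. In any monomial, some exponent is at least $m/(d+1)$. So the reduction has multiplicity at most $md/(d+1)$ at some vertex. Expanding there with radius $p^{-b}$ gives
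$$q(s+b)\ge\log_p\|F\|-\frac d{d+1}mb.$$
By the bound on the inverse matrix, the supremum of $\log_p\|F\|$ over $\theta_0$ is at least $q(s+\ell)$. Eliminating $m$, we obtain
$$q(s+\ell)-q(s+b)\le\frac d{d+1}\big(q(s-b)-q(s+\ell)\big).$$
By convexity,
$$\kappa(s+b)\le\frac d{d+1}\cdot\frac{b+\ell}{b-\ell}\,\kappa(s-b)=\frac{2d}{2d+1}\,\kappa(s-b).$$
Hence $\kappa(2jb)\le E(2d/(2d+1))^j$ for $j\le(2d+1)E$. At the last value of $j$ this is less than $1$, so $\kappa$ vanishes from there on. Summing gives $q(0)-q(\infty)\le2b(2d+1)E=c_1\ell E$.
\end{proof}

The third lemma is a variant of Borel's growth lemma.

\begin{lemma}\label{lem:borel}
Let $S\ge0$ and $T\ge2$. Let $Z\ge0$ be a bounded function on $\Q\cap[\rho_0,\rho_0+1]$ such that
$$Z(\rho)\le S+\frac T\tau\log\frac{T+Z(\rho+\tau)}\tau$$
whenever $\rho<\rho+\tau$ lie in its domain. Then $Z(\rho_0)=O(S+T\log T)$.
\end{lemma}

\begin{proof}
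Put $z_j=Z(\rho_0+1-2^{-j})$. The inequality $\log x\le\log A+x/A$, with $A=4^{j+2}T$, gives
$$z_j\le S+2^{j+1}T\log(4^{j+2}T)+T/4+z_{j+1}/4.$$
Iterate this, and use the boundedness of $z_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Implied constants depend only on $p$, $a$ and the $x_i$. We may assume that some $h_y$ is nonzero. Let $Z^*(\rho)$ be the maximum of $Z(h_y,\rho)$ over such $y$; it is finite by Lemma~\ref{lem:bounded}. Fix rationals $\rho_1\ge\rho_0$ and $\tau>0$ with $\rho_1+2\tau\le\rho_0+1$, and put
$$Z=Z^*(\rho_1),\qquad Z'=Z^*(\rho_1+2\tau).$$

{\bf Step (i).} We find an algebraic relation. Let $u$ be a new variable, and let $\Lambda$ be a $d\times d^2$ matrix of indeterminates. Set
$$w(y,u)=(x_1,\dots,x_r,uh_y),\qquad\theta(y,u)=\Lambda\cdot(w,\sigma w,\dots,\sigma^{d-1}w).$$
Consider the monomials $a^i\theta^\alpha u^m$ with $i\le DE$ and $|\alpha|+m\le E$. There are $\gg DE^{r+3}$ of them. After clearing a common denominator, they are polynomials over $\Cp(\Lambda)$ of degree $O(DE)$ in $a,x_1,\dots,x_r$ and at most $E$ in $u$. So they span a space of dimension $O(D^{r+1}E^{r+2})$. For a suitable integer $2\le E=O(D^r)$ we obtain a relation
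\begin{equation}\label{eq:relation}
\sum_{m=0}^EQ_m(\theta(y,u))\,u^m=0.
\end{equation}
The polynomials $Q_m$ are not all zero and have degree at most $E$. Their coefficients lie in $\Cp[\Lambda,a]$ and have degree at most $DE$ in $a$.

Give $L_\rho=(\Frac\cA_\rho)(\Lambda)$ the Gauss norm, and let $\nu_m(\rho)=\log_p\|Q_m\|$ be computed in $L_\rho$. The number of zeros of $a-c$ is bounded independently of $c\in\Cp$. So for $Q_m\neq0$ the slopes of $\nu_m$ lie in $[0,S]$, where $S=O(DE)$.

Let $\beta_i(\rho)$ be the corners of the function $\lambda\mapsto\max_m(\nu_m(\rho)-m\lambda)$, listed in order with multiplicity. There are at most $E$ of them. They are the successive differences of the least concave majorant of $m\mapsto\nu_m(\rho)$. Each value of this majorant is a maximum of convex combinations of the $\nu_m$, so its slopes also lie in $[0,S]$. Hence each $\beta_i$ is $S$-Lipschitz.

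{\bf Step (ii).} We select the extremal arcs. For rational $\rho\in[\rho_1,\rho_1+\tau]$, put
$$\lambda(\rho)=\sup\{\log_p\|h_y\|_\rho:h_y\ne0,\ Z(h_y,\rho)\ge Z\}.$$
A series with at least $Z$ zeros keeps them as $\rho$ increases. Therefore
\begin{equation}\label{eq:fast}
\lambda(\rho')-\lambda(\rho)\ge Z(\rho'-\rho)\qquad\text{for }\rho'\ge\rho.
\end{equation}
Fix $\rho$, and consider the nonempty set
$$\Omega=\{(y,u):\|uh_y\|_\rho=1,\ Z(h_y,\rho)\ge Z,\ |u|\le p^{1-\lambda(\rho)}\}.$$
On $\Omega$ we also have $|u|\ge p^{-\lambda(\rho)}$.

{\bf Step (iii).} We find simplices in $\Omega$. We use the following maximum principle. On an irreducible closed analytic subset of positive dimension of a closed unit polydisc, every analytic function attains its maximum modulus at a point outside the open polydisc. Indeed, Noether normalization \cite[6.1.2]{BGR} gives a finite surjection onto a polydisc, defined by integer polynomials without constant term. If the $b_i$ are the coefficients of the minimal polynomial of the function, its maximum on the fibre over $z$ is $\max|b_i(z)|^{1/i}$. It suffices to choose $z$ with unit coordinates at which every $b_i$ attains its Gauss norm.

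Let $(y^0,u_0)\in\Omega$, put $w_0=w(y^0,u_0)$, and let $s\ge1$ be an integer. We construct $(y^i,u_i)\in\Omega$ for $i=1,\dots,d$ so that the vectors
$$e_i=\big(w(y^i,u_i)-w_0\big)/p^s$$
have norm $1$ and independent reductions. Expand all series in $t/\varpi$, where $|\varpi|=p^\rho$. Suppose that $e_1,\dots,e_{i-1}$ have been found, and mark the position of one unit coefficient in each.

The conditions $|y|\le1$, $|u|\le p|u_0|$ and $\|w-w_0\|_\rho\le p^{-s}$ define a Weierstrass domain of pure dimension $d$. It is embedded as a closed subset of a unit polydisc by $pu/u_0$ and finitely many coefficients of $(w-w_0)/p^s$. Here we use that the constant coefficients include $(y-y^0)/p^s$. On this domain $uh_y$ has the same reduction as $u_0h_{y^0}$, so $u$ does not vanish.

Require the $i-1$ marked coefficients of $w-w_0$ to vanish, and take an irreducible component through $(y^0,u_0)$. It has positive dimension. Apply the maximum principle to $1/u$ on it. We obtain a point with $|u|\le|u_0|$, and hence with $\|w-w_0\|_\rho=p^{-s}$. This point lies in $\Omega$, and we take it as $(y^i,u_i)$. The marked coefficients form a triangular matrix with unit diagonal, which gives the independence.

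{\bf Step (iv).} We apply Lemma~\ref{lem:simplex} to $\Theta=\theta(\Omega)\subset L_\rho^d$. On $\Omega$ we have $\|w\|_{\rho+\tau}\le p^{\tau Z'}$, so the reductions of the $e_i$ have degree at most $Z'+s/\tau$. The matrix with columns $(\theta(y^i,u_i)-\theta(y^0,u_0))/p^s$ has norm at most $1$. By the Cauchy--Binet formula, the Gauss norm of its determinant is the largest norm of a minor in Lemma~\ref{lem:minor}. So its inverse has norm at most $(2+Z'+s/\tau)^c$. The hypothesis of Lemma~\ref{lem:simplex} therefore holds with
$$\ell=O\Big(\log\frac{E+Z'}\tau\Big).$$

Choose $m$ maximizing $\nu_m(\rho)-m\lambda(\rho)$. By Lemma~\ref{lem:simplex}, some point of $\Omega$ has $\log_p|Q_m(\theta)|\ge\nu_m(\rho)-c_1\ell E-1$. At that point another term of \eqref{eq:relation} is at least as large as the $m$-th. So for some $m'\ne m$,
$$\nu_{m'}(\rho)-m'\lambda(\rho)\ge\nu_m(\rho)-m\lambda(\rho)-\Delta,\qquad\Delta=c_1\ell E+E+1.$$
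It follows that $\lambda(\rho)$ lies within $\Delta$ of some $\beta_i(\rho)$.

{\bf Step (v).} Apply this to the $E+1$ values $\rho=\rho_1+j\tau/E$ with $0\le j\le E$. Two of them, $\rho<\rho'$, give the same index $i$. By \eqref{eq:fast},
$$Z(\rho'-\rho)\le2\Delta+S(\rho'-\rho).$$
Hence
$$Z\le S+\frac{2\Delta E}\tau=O\Big(D^{r+1}+\frac{D^{2r}}\tau\log\frac{E+Z'}\tau\Big).$$
Lemma~\ref{lem:borel}, applied to $Z^*$ with $T=O(D^{2r})$, completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}(i) and (iii)}\label{sec:degree}

\begin{proof}
For (i), we first pass to progressions on which the preperiodic coordinates of $P$ are constant, and substitute these constants into the equations of $V$. If at most one coordinate remains, an equation that does not vanish identically gives at most $D$ returns. So we may assume that $g\ge2$ and that no coordinate is preperiodic.

By Proposition~\ref{prop:prime}(2), there is a model in which the reduced orbit of each coordinate ends in a noncritical cycle. Apply Lemma~\ref{lem:arc}(2) with $R=p^{\rho_0+1}$. We obtain $L$ and $N$ such that, for $L\le\ell<L+N$ and in suitable coordinates centred at $\Phi^\ell(P)$,
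$$\Phi^{\ell+nN}(P)=(U_1(n,0),\dots,U_g(n,0)).$$
Here $\sigma U_i=F_i(U_i)$, where $F_i$ is the rational function $f_i^N$ in the new coordinate.

Take $r=g-1$, $a=U_1(t,0)$ and $x_i=U_{i+1}(t,y_i)$. The series $a$ is nonconstant, so Proposition~\ref{prop:zero} applies. Each equation of $V$ thus vanishes at $\Phi^{\ell+nN}(P)$ either for all $n$ or for $O(D^{2g-2}\log D)$ values of $n$. Summing over $\ell$ gives (i).

For (iii), apply Proposition~\ref{prop:prime}(2) with $\cC=\emptyset$, including generators of $K$ among the data. No cycle of any $\bar f_i$ is then critical. Hence $L$, $N$ and finitely many series $U_i$ can be chosen independently of $P$, and only the starting value $y$ depends on $P$. Apply Proposition~\ref{prop:zero} with $r=g$, $a=t$ and $x_i=U_i(t,y_i)$. Its bound is uniform in $y$.
\end{proof}

\section{Curves}\label{sec:curves}

When $g=2$, we can remove the logarithm by following the branches of $V$ that are nearest to the arc.

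\begin{proof}[Proof of Theorem~\ref{thm:degree}(ii)]
Keep the notation used for (i), with $x=U_2(t,y)$, $b=x(t,0)$ and $h(t,y)=H(a,x)$. Suppose that $h_0=H(a,b)\ne0$. We must show that $Z(h_0,\rho_0)=O(D^2)$, and we may assume that $H$ involves its second variable $Y$.

Let $H'$ be $H(F_1,F_2)$ multiplied by the $D$-th powers of the denominators of $F_1$ and $F_2$. These denominators have no zeros in the closed unit disc. Let $\psi_i$ and $\psi_i'$ be the roots of $H(a,Y)$ and $H'(a,Y)$, with multiplicity.

{\bf Step (i).} The roots lie in a finite extension of $\Frac\cA_{\rho_0+1}$. Extend the Gauss norms, for real $\rho\in[\rho_0,\rho_0+1]$, to a continuous family of absolute values on this field. This is path lifting for a finite cover of the Berkovich disc: the preimage of the segment is a finite graph mapping openly onto it. For each nonzero element, $\log_p|\cdot|$ is piecewise linear in $\rho$ with rational coefficients. We call its derivative the \emph{slope}.

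Write $H^{[j]}=\partial_Y^jH/j!$ and $G=HH'$. The resultants
$$\Res_Y\big(H,\ T-H^{[j]}\big)\quad\text{and}\quad\Res_Y\big(G(a,Y),\ G(a,Y+T)\big)$$
have degree $O(D^2)$ in $a$. Their Newton polygons in $T$ give $B=O(D^2)$ with two properties:
\begin{enumerate}
\item the nonzero elements among $H^{[j]}(a,\psi_i)$ and $H(a,0)$ have slopes in $[-B,B]$;
\item if $m$ pairs of roots of $G(a,Y)$ are at a common nonzero distance throughout an interval, then that distance has slopes in $[-B/m,B/m]$.
\end{enumerate}
Fix rationals $\rho_1<\rho_1+\tau$ in $[\rho_0,\rho_0+1]$, and put $Z=Z(h_0,\rho_1)$ and $Z'=Z(h_0,\rho_1+\tau)$. Assume that $Z\ge8B$. From now on $\rho\in[\rho_1,\rho_1+\tau)$.

{\bf Step (ii).} Let $\delta=\min_i|b-\psi_i|$, let $s$ be its slope, let $A(\rho)$ be the set of indices attaining the minimum, and let $j=|A(\rho)|$. Factoring $H(a,Y)$ shows that
$$|h_0|=\delta^j\,|H^{[j]}(a,\psi_i)|\qquad\text{for }i\in A(\rho).$$
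By (1), away from finitely many $\rho$,
\begin{equation}\label{eq:slope}
Z/2\le js\le2Z'.
\end{equation}
If $\delta>1$, then $|h_0|=|H(a,0)|$ on an interval, contrary to (1). Since $\delta$ is strictly increasing, we have $\delta<1$ throughout.

The set $A(\rho)$ can only grow. Otherwise, just after an index $i$ leaves it, $|b-\psi_i|$ would have slope greater than $s$. This quantity equals the distance from $\psi_i$ to each of the $j$ nearest roots, which contradicts (2) and \eqref{eq:slope}.

Let $\mathcal K$ be the completion of $\Frac\cA_{\rho_0+1}$ at $\rho$, and extend $\sigma$ to an isometric automorphism of $\overline{\mathcal K}$. The map $y\mapsto x(t,y)$ is an isometric automorphism of the closed unit disc of $\overline{\mathcal K}$. In the coordinate $y$, the point $b$ becomes $0$. The $\psi_i$ and $\psi_i'$ in the disc become the zeros of $h(t,y)$ and of $h(t+1,y)$, and $\sigma$ carries the former to the latter. So the $\psi_i'$ have the same $\delta$ and $j$, and their nearest set $A'(\rho)$ also grows.

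{\bf Step (iii).} For each power of two $J\le D$, let $I_J$ be the interval on which $J\le j<2J$. If it is nonempty, take the roots indexed by $A$ and $A'$ at its left endpoint. Let $\mu(\rho)\le\delta$ be the diameter of this fixed collection. We claim that on $I_J$,
\begin{equation}\label{eq:move}
\delta/\mu\le2p^{\rho_0+1}Z'.
\end{equation}
By continuity we may take $\rho$ irrational, and we may assume $\mu<\delta$. Work in the coordinate $y$, and let $\mathcal D$ be the disc of radius $\mu$ containing the collection. It contains more than half of the nearest zeros of $h(t,y)$, and more than half of those of $h(t+1,y)$. Discs of equal radius are equal or disjoint. Hence $\mathcal D$ is stable under $\mathrm{Gal}(\overline{\mathcal K}/\mathcal K)$ and under $\sigma$.

Let $c\in\mathcal K$ be the product of the $m\le j$ zeros of $h(t,y)$ in $\mathcal D$. Then $|c|=\delta^m$ and $|\sigma c-c|\le|c|\mu/\delta$. As $\rho$ is irrational, $c$ is a Laurent series in $t$ with a single dominant term. The equality $|c|=\delta^m$ forces its exponent to be $ms$, which is therefore an integer in $[1,2Z']$. Since $p^\rho>2$, Taylor's formula gives
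$$|\sigma c-c|=|dc/dt|\ge|ms|\,|c|\,p^{-\rho}\ge|c|\,p^{-\rho}/(2Z').$$
This proves \eqref{eq:move}.

{\bf Step (iv).} The collection has at least $2J$ members, so at least $J$ pairs realize its diameter. By (2), the slope of $\mu$ is at most $B/J$. By \eqref{eq:slope}, $s\ge Z/(4J)$. Thus $\log_p(\delta/\mu)$ is nonnegative and increases at rate at least $Z/(8J)$ on $I_J$. By \eqref{eq:move}, the length of $I_J$ is at most $8JZ^{-1}\log_p(2p^{\rho_0+1}Z')$.

Summing over $J$, we find that either $Z<8B$ or
$$Z\le\frac{16D}\tau\log_p(2p^{\rho_0+1}Z').$$
Lemma~\ref{lem:borel} now gives $Z(h_0,\rho_0)=O(B+D\log D)=O(D^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} J.~Bell, D.~Ghioca, and M.~Satriano, \emph{Dynamical uniform bounds for fibers and a gap conjecture}, arXiv:1906.08683.

\bibitem{BGT} J.~Bell, D.~Ghioca, and T.~Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

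\bibitem{book} J.~Bell, D.~Ghioca, and T.~Tucker, \emph{The dynamical Mordell--Lang conjecture}, Math. Surveys Monogr. 210, Amer. Math. Soc., 2016.

\bibitem{BGHKST} R.~Benedetto, D.~Ghioca, B.~Hutz, P.~Kurlberg, T.~Scanlon, and T.~Tucker, \emph{Periods of rational maps modulo primes}, Math. Ann. \textbf{355} (2013), 637--660.

\bibitem{BGKT} R.~Benedetto, D.~Ghioca, P.~Kurlberg, and T.~Tucker, \emph{A gap principle for dynamics}, arXiv:0810.1086 (October 2008).

\bibitem{Bin} G.~Binyamini, \emph{Zero counting and invariant sets of differential equations}, arXiv:1510.00120.

\bibitem{BS} G.~Binyamini and Y.~Salant, \emph{Sharp zero estimates for trajectories of polynomial vector fields}, arXiv:2609.24148.

\bibitem{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{DvdD} J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. \textbf{128} (1988), 79--138.

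\bibitem{DR} B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259} (1980), 559--577.

\bibitem{GT} D.~Ghioca and T.~Tucker, \emph{Periodic points, linearizing maps, and the dynamical Mordell--Lang problem}, J. Number Theory \textbf{129} (2009), 1392--1403.

\bibitem{Huang} K.~Huang, \emph{A gap principle for subvarieties with finitely many periodic points}, arXiv:1808.02849.

\bibitem{Poonen} B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem{Serre} J.-P.~Serre, \emph{Zeta and $L$ functions}, in Arithmetical Algebraic Geometry, Harper \& Row, 1965, 82--92.

\bibitem{XYZ} J.~Xie, S.~Yang, and A.~Zheng, \emph{Dynamical Mordell--Lang conjecture for split self-maps of affine curve times projective curve}, arXiv:2602.08608.

\bibitem{Zhang} Y.~Zhang, \emph{On dynamical Mordell--Lang conjecture for split map}, arXiv:2609.07419.

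\end{thebibliography}

\end{document}
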